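\documentclass[prb,aps,amsmath,amssymb,twocolumn]{revtex4-1}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\begin{document}

\title{An exact inequality for the massive Goldstone (Higgs) resonance in two-dimensional ultracold atomic lattice systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the massive Goldstone (Higgs) mode of a two-dimensional superfluid near the Mott quantum critical point cannot be overdamped, in the following sense. Causality, unitarity, and the weakness of phonon interactions at low energy force the ground-state scalar spectral function $A(\omega)$, which starts as $C\omega^3$, to obey $\int_0^\infty d\omega\,\omega^{-2}\ln[A(\omega)/C\omega^3]\ge0$. Hence $A(\omega)/\omega^3$ rises above its static value and has a maximum at a nonzero frequency. The derivation needs neither a small coupling nor numerical analytic continuation, and the maximum survives an arbitrary spread of the mode mass. The inequality gives lower bounds on the height of $A(\omega)$ relative to the critical plateau, using only the onset of absorption or two imaginary-time moments. We also show that the local modulation proposed by Liu \emph{et al.} [Phys. Rev. B {\bf 92}, 174521 (2015)] needs no mesoscopic area: the bulk spectral function follows exactly from the response to a Gaussian spot of any radius.
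\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A superfluid close to the tip of a Mott lobe is described by a relativistic theory of a complex order parameter $\Psi$.\cite{fisher,book} Its phase oscillations are phonons, and its amplitude oscillations form the massive Goldstone (MG), or Higgs, mode. In two dimensions (2D) the quantum critical point (QCP) is strongly coupled, so no small parameter protects the MG mode from decay into phonons.

Whether any resonance is left has long been debated. The $O(N)$ model at $N=\infty$ has only a relaxational mode.\cite{old} The scalar response, i.e., that of $|\Psi|^2$, was later identified as the most favorable probe.\cite{pod11} A peak was found in it by the $1/N$ and $4-\epsilon$ expansions,\cite{pod12,katan} by Monte Carlo simulations,\cite{pollet,gazit,chen,gazit2} and by the functional renormalization group.\cite{rancon,rose}

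Near the QCP the scalar spectral function scales as
\be
\label{eq:scaling}
A(\omega)\propto\Delta^{3-2/\nu}\,\Phi(\omega/\Delta),
\ee
where $\Delta$ is the single-particle gap at the mirror point in the insulator and $\nu=0.6717$.\cite{vicari} It grows as $\omega^3$ at low frequency and ends in a quasi-plateau $\propto\omega^{0.0225}$. Reported peak positions include $2.1(3)\Delta$,\cite{gazit2} $2.2\Delta$,\cite{rose} and $3.3(8)\Delta$.\cite{chen} All of this evidence rests on an expansion taken to a parameter of order one, on a truncation, or on ill-posed numerical continuation to real frequencies. Exact high-frequency expansions and linear sum rules are known,\cite{wk,lucas} but we are aware of no exact derivation of a resonant enhancement.

The lattice modulation experiment of Ref.~\onlinecite{endres} saw an onset of absorption but no peak. Liu \emph{et al.}\cite{liu} reproduced these data by simulation and concluded that broadening by the trap and by temperature was a far more likely explanation than overdamping. To reveal the peak they called for small detuning, low temperature, and modulation of a mesoscopic, nearly homogeneous area at the trap center. Local modulation has since been studied in three dimensions.\cite{nagao} A sharp amplitude mode has been seen in transmon arrays of up to $7\times7$ sites, where the discrete phonon spectrum suppresses its decay.\cite{miao}

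In this paper we treat the infinite 2D system analytically, in the scaling limit at zero temperature. With $C=\lim_{\omega\to0}A/\omega^3$, our main result is
\be
\label{eq:main}
\int_0^\infty\frac{d\omega}{\omega^2}\,\ln\frac{A(\omega)}{C\omega^3}\;\ge\;0 .
\ee
It implies that (i) $A/\omega^3$ has a maximum at a nonzero frequency, which excludes the overdamped line shape; (ii) no spread of the MG mass and no shortening of a smooth modulation pulse can remove this maximum; and (iii) the height of $A$ relative to the plateau is bounded from below by low-frequency or imaginary-time data alone. In addition, we remove exactly the distortion caused by the finite modulation area in the scheme of Ref.~\onlinecite{liu}.

The tools are classical. Bounds on a form factor from a spectral function go back to Meiman and Okubo\cite{meiman} and underlie the form-factor bootstrap.\cite{karateev} Sum rules for the logarithm of a form factor are used in pion physics,\cite{truong,leutwyler} and Eq.~(\ref{eq:main}) resembles Bode's integral for feedback amplifiers.\cite{bode} The new step is to apply such a relation at the massless threshold, where the boundary term vanishes for $U(1)$ symmetry.

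Section~\ref{sec:model} states the model and our assumptions, and Sec.~\ref{sec:theory} derives Eq.~(\ref{eq:main}). Bounds on the peak height are obtained in Sec.~\ref{sec:sim}. Section~\ref{sec:exp} turns to the experimental protocol.

\section{The model}
\label{sec:model}

We consider the Bose-Hubbard Hamiltonian
\be
H=-J\sum_{\langle ij\rangle}(b_i^\dag b_j+{\rm h.c.})+\frac U2\sum_i n_i(n_i-1)-\mu\sum_i n_i
\ee
on the square lattice at unit filling, with $j=J/U$ slightly above its critical value $j_c$. In the scaling limit it becomes the critical $O(2)$ theory perturbed by $h\int d^2r\,O$, where $O\sim|\Psi|^2$ and $h\propto j_c-j$. The stiffness is $\rho_s\propto|h|^\nu$. Up to a constant and corrections to scaling, the kinetic energy density probed by lattice modulation is proportional to $O$. We set $\hbar$ and the sound velocity $c$ to unity.

For $\omega>0$ the spectral function per unit area is
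\be
\label{eq:lehmann}
A(\omega,{\bf q})=\sum_n(2\pi)^3\delta(\omega-E_n)\,\delta^2({\bf q}-{\bf P}_n)\,|\langle n|O|0\rangle|^2 .
\ee
We write $A(\omega)=A(\omega,0)=2\,{\rm Im}\chi(\omega)$, with $\chi$ the response function. Lorentz invariance gives $A(\omega,{\bf q})=A(\sqrt{\omega^2-q^2})$ for $q<\omega$, and zero otherwise.

We assume the following standard properties of the scaling limit. We do not attempt to construct that limit from the lattice.

(A) The theory is local, unitary, and Lorentz invariant. Phonon scattering states exist and obey the Lehmann-Symanzik-Zimmermann reduction formula, with continuous and polynomially bounded form factors.

(B) The phonon is the only gapless excitation. Its low-energy amplitudes are given by the derivative expansion for the phase $\theta$,\cite{weinberg,hasenfratz} which is invariant under $\theta\to\theta+{\rm const}$ and under the particle-hole transformation $\theta\to-\theta$.

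(C) $A(\omega)$ is continuous, and $A/A_c\to1$ as $\omega\to\infty$. Here $A_c=A_\infty\omega^{3-\kappa}$ is the spectral function at the QCP and $\kappa=2/\nu=2.9775$.

None of these assumes an amplitude mode. We define
\be
\label{eq:u}
u(\omega)=\frac{A(\omega)}{C\omega^3}=\frac{A(\omega)}{A_c(\omega)}\Big(\frac{\omega_0}{\omega}\Big)^{\kappa},
\ee
where $\omega_0^\kappa=A_\infty/C$ marks the crossing of the two asymptotes. We call the response \emph{overdamped} if $u\le1$ at all frequencies. For comparison, an oscillator with quality factor $Q$ has the normalized response $|1-\omega^2/m^2-i\omega/mQ|^{-2}$, which exceeds unity somewhere only if $Q>1/\sqrt2$.

\section{Inequality for the spectral function: Theory}
\label{sec:theory}

The argument concerns the amplitude for creating two phonons,
\be
F(s)=\langle k_1k_2;{\rm out}|O(0)|0\rangle,\qquad s=2k_1\!\cdot k_2 ,
\ee
with relativistically normalized states. We need its analyticity, its behavior at small $s$, and an upper bound on its modulus.

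Analyticity follows from causality, as it does for forward photon scattering.\cite{ggt} Let $\varphi\propto{\rm Im}\Psi$ create a phonon with unit amplitude. Reducing one phonon gives
\begin{align}
F&=\int d^3x\,e^{ik_2\cdot x}\,{\cal R}(x),\label{eq:lsz}\\
{\cal R}(x)&=i\,\partial^2\big\{\Theta(x^0)\langle k_1|[\varphi(x),O(0)]|0\rangle\big\}.\nonumber
\end{align}
By locality, ${\cal R}$ is supported in the forward light cone. Since the phonon is massless, we may put $k_2=\lambda n$ with a fixed null vector $n=(1,\hat{\bf n})$ not parallel to $k_1$. Then $n\cdot x\ge0$ on the support, so Eq.~(\ref{eq:lsz}) is the Fourier transform, in $\lambda$, of a tempered distribution on a half-line. It is therefore analytic and of at most polynomial growth for ${\rm Im}\lambda>0$. This is the upper half plane of $s=2\lambda\,n\cdot k_1$.

For $\lambda<0$ the same integral equals $\langle k_1|O|k\rangle$ with $k=|\lambda|n$. This matrix element is real, because $O$ is Hermitian and it depends only on $k_1\cdot k$. By Schwarz reflection, $F$ is analytic in the $s$ plane cut along the positive axis. Thus $F(\omega^2)$ is analytic for ${\rm Im}\,\omega>0$, and its modulus is even on the real $\omega$ axis.

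To find $F$ at small $s$, let $h$ depend on space and time. By (B),
\be
{\cal L}=\tfrac12\rho_s(h)\,\partial_\mu\theta\,\partial^\mu\theta+\dots,
\ee
where the omitted terms either do not contain $\theta$ or have at least four derivatives. A diagram with $L$ loops and vertices with $d_v$ derivatives scales with momentum as\cite{weinberg}
\be
p^{\,2+L+\sum_v(d_v-2)} .
\ee
The tree diagram of $O=-\partial{\cal L}/\partial h$ gives $F=(\rho_s'/2\rho_s)s=\nu s/2h$, the analog of the low-energy theorem for the trace of the stress tensor.\cite{voloshin} Other tree diagrams are smaller by $p^2$. Every loop diagram contains a vertex with at least four phonon legs. Each leg carries a derivative, so this vertex has $d_v\ge4$, and loops are smaller by $p^3$. Hence
\be
\label{eq:soft}
F(\omega^2)=\frac{\nu\omega^2}{2h}f(\omega),\qquad f(\omega)=1+O(\omega^2).
\ee
The absence of a term linear in $\omega$ is the essential fact.

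The bound on the modulus comes from positivity. Two-phonon states contribute to Eq.~(\ref{eq:lehmann}) the amount
\be
\frac12\int\!\frac{d^2k}{(2\pi)^2}\frac{2\pi\delta(\omega-2k)}{(2k)^2}|F|^2=\frac{|F|^2}{8\omega}.
\ee
Odd phonon numbers are forbidden by particle-hole symmetry, and four phonons enter at order $\omega^9$. All contributions are nonnegative. Therefore
\be
\label{eq:unit}
C=\frac{\nu^2}{32h^2},\qquad u=1+O(\omega^2),\qquad u\ge|f|^2 ,
\ee
where the last relation holds at \emph{all} real frequencies.

We now use the Poisson-Jensen inequality.\cite{garnett} If $g\not\equiv0$ is bounded and analytic in the upper half plane, then $\ln|g(iy)|$ does not exceed the Poisson integral of the boundary values of $\ln|g|$, and that integral converges. We apply this to $g=f/(1-i\omega/\Delta)^l$ with $l$ large enough. Since $\ln|1-i\omega/\Delta|$ equals its own Poisson integral, the inequality holds for $f$ too. Together with Eq.~(\ref{eq:unit}) it gives
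\be
\label{eq:poisson}
\frac{\ln|f(iy)|}{y}\le\frac1\pi\int_0^\infty\frac{\ln u(\omega)}{\omega^2+y^2}\,d\omega,\qquad y>0 .
\ee
The function $\omega^{-2}\ln u$ is absolutely integrable. It is bounded near the origin by Eq.~(\ref{eq:unit}) and is $O(\omega^{-2}\ln\omega)$ at infinity by (C). In between, $\ln u$ is bounded above, and it is bounded below by the locally integrable function $\ln|f|^2$. We may thus let $y\to0$ under the integral. The left-hand side tends to zero by Eq.~(\ref{eq:soft}), so
\be
\label{eq:B}
{\cal B}[u]\equiv\int_0^\infty\frac{d\omega}{\omega^2}\ln u(\omega)\ge0 ,
\ee
which is Eq.~(\ref{eq:main}).

At high frequency $u\to0$ and the integrand is negative. It must then be positive somewhere else. Since $u$ is continuous with $u(0)=1$, we conclude that \emph{$A(\omega)/\omega^3$ attains its maximum at a finite nonzero frequency and is strictly larger there than at $\omega=0$.} The response is not overdamped. Multiphonon decay cannot change this, since it only increases $u$ in Eq.~(\ref{eq:unit}).

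Three solvable cases show what the inequality measures. At weak coupling $u=(1-\omega^2/m^2)^{-2}$, and ${\cal B}=0$: an undamped MG mode saturates Eq.~(\ref{eq:B}).

The second case is the $O(N)$ model. For $N>2$ the Goldstone modes interact already at two-derivative order, with singlet amplitude ${\cal T}=(N-2)s/\rho_s$. One-loop unitarity gives $f$ the phase ${\cal T}/16\omega$, so that $f=1+i(N-2)\omega/16\rho_s+\dots$. The limit of Eq.~(\ref{eq:poisson}) is now
\be
\label{eq:N}
{\cal B}[u]\ge-\frac{\pi(N-2)}{16\rho_s}.
\ee
The $N=\infty$ solution\cite{pod12} is $u=[1+(N\omega/16\rho_s)^2]^{-1}$. It has ${\cal B}=-\pi N/16\rho_s$ and saturates this bound. Its overdamping is thus made possible by a term that is absent for a superfluid.

The third case is the dilute Bose gas, which has phonons but no Lorentz invariance and no MG mode. The Bogoliubov pair amplitude is $\mu\epsilon_k/E_k$, with $\epsilon_k$ and $E_k$ the free and quasiparticle energies. It yields $u=4/[z(1+z)^2]$ with $z=\sqrt{1+\omega^2/4\mu^2}$, which decreases monotonically. A maximum of $u$ is therefore not a generic property of a two-phonon continuum.

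The proof also applies to the longitudinal field ${\rm Re}\Psi=\Sigma\cos\theta+\dots$. Loops that close on this vertex only renormalize $\Sigma$, and all others contain a four-derivative vertex, so the form factor is $-(\Sigma/\rho_s)[1+O(\omega^2)]$. The longitudinal spectral function $A_L$ then obeys Eq.~(\ref{eq:B}) with $u=8\rho_s^2\omega A_L/\Sigma^2=1+O(\omega^2)$. At high frequency $A_L\propto\omega^{\eta-2}$ with $\eta\approx0.04$, so again $u\to0$. Hence the absorbed power $\omega A_L$ has a maximum at a nonzero frequency, despite the infrared divergence of $A_L$. This agrees with the broad feature found in Ref.~\onlinecite{rose}.

Finally, Eq.~(\ref{eq:B}) is stable under averaging over frequency scales. Let $P$ be any probability distribution on $y>0$ with finite mean $\bar y$. Concavity of the logarithm and a change of variable give
\be
\label{eq:average}
\bar u(\omega)=\int dP(y)\,u(y\omega)\;\;\Rightarrow\;\;{\cal B}[\bar u]\ge\bar y\,{\cal B}[u]\ge0 .
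\ee
As $u$ is bounded, $\bar u$ is continuous and has the same limits, 1 and 0, at the two ends. It too has a maximum above unity.

\section{Bounding the peak in simulations}
\label{sec:sim}

Equation~(\ref{eq:main}) can be tested directly in imaginary time. The correlator is
\be
\chi(\tau)=\int_0^\infty\frac{d\omega}{2\pi}A(\omega)e^{-\omega\tau}\equiv\frac{3C}{\pi\tau^4}W(\tau).
\ee
Here $W(\tau)=\bar u(1/\tau)$ with $dP=y^3e^{-y}dy/6$. Equation~(\ref{eq:average}) becomes $\int_0^\infty d\tau\,\ln W\ge0$, so $\tau^4\chi(\tau)$ must overshoot its long-time limit.

We now turn from $A/\omega^3$ to $A$ itself. Define its height relative to the plateau above a frequency $\omega_1$,
\be
M(\omega_1)=\sup_{\omega\ge\omega_1}A(\omega)/A_c(\omega).
\ee
By Eq.~(\ref{eq:u}), $u\le M(\omega_0/\omega)^\kappa$ for $\omega\ge\omega_1$. That region contributes at most $\omega_1^{-1}[\ln M+\kappa\ln(\omega_0/\omega_1)-\kappa]$ to ${\cal B}$. Hence, for every $\omega_1$,
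\be
\label{eq:height}
M(\omega_1)\ge\Big(\frac{\omega_1}{\omega_0}\Big)^{\kappa}\exp\Big[\kappa-\omega_1\!\int_0^{\omega_1}\frac{d\omega}{\omega^2}\ln u\Big].
\ee
The weaker the absorption below $\omega_1$, the higher the peak above it must be.

As an example, suppose that the absorption sets in no faster than for an undamped mode of mass $m$,
\be
\label{eq:onset}
u(\omega)\le(1-\omega^2/m^2)^{-2}\quad{\rm for}\ \ \omega\le\omega_1=xm ,
\ee
with $x<1$. Writing $\ell(x)=\ln[(1+x)/(1-x)]$, we have
\be
\label{eq:int}
-\omega_1\!\int_0^{\omega_1}\frac{d\omega}{\omega^2}\ln\Big(1-\frac{\omega^2}{m^2}\Big)=\ln(1-x^2)+x\ell(x).
\ee
The bound~(\ref{eq:height}) is largest when $x\ell(x)=\kappa/2$, i.e., at $x=0.755$. There it reads
\be
\label{eq:235}
M\ge\frac{x^\kappa}{(1-x^2)^2}\Big(\frac m{\omega_0}\Big)^\kappa=2.35\Big(\frac m{\omega_0}\Big)^\kappa .
\ee
Equation~(\ref{eq:B}) allows no larger constant, since a function that follows the envelope~(\ref{eq:onset}) up to $\omega_1$ and continues as $\omega^{-\kappa}$ has ${\cal B}=0$.

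A bound that uses no real-frequency input follows from two moments of the Monte Carlo correlator,
\begin{align}
I&\equiv\int_0^\infty u\,d\omega=3\int_0^\infty\frac{W(\tau)}{\tau^2}\,d\tau,\\
D&\equiv\int_0^\infty\frac{u-1}{\omega^2}\,d\omega=\frac14\int_0^\infty[W(\tau)-1]\,d\tau .
\end{align}
Note that $D>{\cal B}\ge0$, because $u-1>\ln u$ for $u\ne1$. We claim that, for every $0<x<1$,
\be
\label{eq:moments}
M(\omega_x)\ge\frac{(\omega_x/\omega_0)^\kappa}{1-x^2},\quad
\omega_x=\frac{G+\sqrt{G^2+4x^2ID}}{2D},
\ee
where
\be
G=\kappa-1-x\ell(x)+\frac1{1-x^2}\Big(\frac1{\kappa+1}-\frac{x^2}{\kappa-1}\Big).
\ee
To prove this, fix $\omega_1$, put $m=\omega_1/x$, and let $\phi_\omega(v)=\ln v+1-v(1-\omega^2/m^2)$. Then
\be
\label{eq:dual}
{\cal B}-D+\frac I{m^2}=\int_0^\infty\frac{d\omega}{\omega^2}\,\phi_\omega\big(u(\omega)\big).
\ee
Suppose that $u\le v_0\equiv(\omega_1/\omega)^\kappa/(1-x^2)$ for all $\omega\ge\omega_1$. In that region $\phi_\omega$ is increasing for $v\le1/(1-x^2)$, so $\phi_\omega(u)\le\phi_\omega(v_0)$. The region contributes at most
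\be
\frac1{\omega_1}\Big[1-\kappa-\ln(1-x^2)-\frac1{1-x^2}\Big(\frac1{\kappa+1}-\frac{x^2}{\kappa-1}\Big)\Big].
\ee
Below $\omega_1$, the maximum of $\phi_\omega$ over all $v$ is $-\ln(1-\omega^2/m^2)$, whose integral is given by Eq.~(\ref{eq:int}). The two parts add up to $-G/\omega_1$. With ${\cal B}\ge0$, Eq.~(\ref{eq:dual}) gives $D\omega_1^2-G\omega_1-x^2I\ge0$, that is, $\omega_1\ge\omega_x$. The supposition thus fails for every $\omega_1<\omega_x$, and Eq.~(\ref{eq:moments}) follows as $\omega_1\to\omega_x$.

Evaluating $D$ requires the $\tau^{-4}$ tail, which was not resolved in Ref.~\onlinecite{gazit2}. Its amplitude need not be fitted, however, since Eq.~(\ref{eq:unit}) fixes it.

A large enough $M$ implies a true local maximum of $A$. Let $\Omega>\omega_1$ be a frequency beyond which $A\le(1+\varepsilon)A_c$, and suppose that
\be
M(\omega_1)>(1+\varepsilon)(\Omega/\omega_1)^{3-\kappa}.
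\ee
The supremum defining $M$ is then attained at some $\omega_p<\Omega$, and $A(\omega_p)\ge MA_c(\omega_1)>A(\Omega)$. Since $A(0)=0$, a maximum lies in between. Even for $\Omega/\omega_1=100$, the factor $(\Omega/\omega_1)^{3-\kappa}$ is only $1.11$.

To attach numbers to these bounds we estimate $\omega_0$. Let $a=3-\kappa$. At the QCP, the singular part of $\chi$ at imaginary frequency $p$ is $-A_\infty p^a/[2\sin(\pi a/2)]$. The singular static susceptibility of the insulator has the same form, with $p$ replaced by a scale $p_+$ of order $\Delta$. This susceptibility is the specific heat of the 3D $XY$ model, and so equals $-(R_\xi^+\Delta)^3/(a\nu h^2)$ with $R_\xi^+=0.3562(10)$.\cite{hasenbusch} Using Eq.~(\ref{eq:unit}), we find
\be
\Big(\frac{\omega_0}{\Delta}\Big)^\kappa=\frac{64\sin\frac{\pi a}2}{a\nu^3}(R_\xi^+)^3\Big(\frac{\Delta}{p_+}\Big)^a=15.0\Big(\frac{\Delta}{p_+}\Big)^a .
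\ee
Changing $p_+$ by a factor of ten changes this by only 5\%, so $\omega_0\approx2.5\Delta$.

Equation~(\ref{eq:235}) then forces $A$ above the plateau whenever Eq.~(\ref{eq:onset}) holds with $m\gtrsim1.9\Delta$. For $m/\Delta=2.1$, $2.2$, and $3.3$ it requires peaks of at least about $1.4$, $1.6$, and $5.5$ times the plateau. These numbers are conditional: we have not shown that Eq.~(\ref{eq:onset}) holds with $m$ equal to the reported peak position. Equation~(\ref{eq:height}) has no such condition, and any analytically continued spectrum must satisfy it.

\section{On the experimental observation of the resonance}
\label{sec:exp}

The results above suggest three changes to the strategy of Ref.~\onlinecite{liu}.

First, the absorbed energy should be divided by $\omega^3$, because the resulting maximum is protected against two sources of broadening. Consider independent regions, or experimental runs, with different detunings on the particle-hole symmetric superfluid line. By Eq.~(\ref{eq:scaling}) their functions $u$ differ only by a rescaling of frequency. The total signal has the form~(\ref{eq:average}) and keeps a maximum, however wide the distribution of masses.

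The same holds for a pulse $g(\omega t)$ whose shape is fixed in units of the period, as it is for a fixed number of cycles. The absorbed energy is proportional to $\int_0^\infty dy\,y|\tilde g(y)|^2A(y\omega)$, with $\tilde g$ the Fourier transform of $g$. This is Eq.~(\ref{eq:average}) with $dP\propto y^4|\tilde g|^2dy$, which has a finite mean for any smooth pulse of finite duration, however few cycles it contains.

Second, the modulation area should have a Gaussian profile, and it need not be large. Where the gas is homogeneous, a profile $w({\bf r})$ measures
\be
\label{eq:window}
A_w(\omega)=\int_{q<\omega}\frac{d^2q}{(2\pi)^2}\,|\tilde w({\bf q})|^2A\big(\sqrt{\omega^2-q^2}\big).
\ee
For the square of side $R$ used in Ref.~\onlinecite{liu}, a fraction $\simeq4/\pi\omega R$ of the Fourier weight lies at $q>\omega$ when $\omega R\gg1$. The line is therefore distorted at order $1/R$ even without a trap, while enlarging $R$ brings back the inhomogeneity.

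For $w=e^{-r^2/2R^2}$ this conflict disappears. With $s=\omega^2$, Eq.~(\ref{eq:window}) becomes
\be
A_w=\pi R^4\int_0^{s}ds'\,e^{-(s-s')R^2}A(\sqrt{s'}),
\ee
so that $\partial_sA_w=-R^2A_w+\pi R^4A$. Restoring the sound velocity, we obtain
\be
\label{eq:invert}
A(\omega)=\frac1{\pi R^2}\Big[A_w(\omega)+\frac{c^2}{2\omega R^2}\frac{dA_w}{d\omega}\Big].
\ee
This is exact in the scaling limit for every $R$, including radii below the correlation length. For a point-like spot with $\int w\,d^2r=1$, Eq.~(\ref{eq:window}) reduces to
\be
A_w=\frac1{2\pi}\int_0^\omega\omega'A(\omega')\,d\omega'=\frac{C\omega^5}{10\pi}\int_0^15y^4u(y\omega)\,dy .
\ee
By Eq.~(\ref{eq:average}), $A_w/\omega^5$ then has a maximum even before any inversion. The spot can thus be confined to the flattest part of the trap with no loss of resolution, at the price of a smaller signal. We have not bounded the remaining effect of the trap on the state around the spot.

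Third, the drive should follow the line of constant density. On the lattice, a local change of $J$ or $U$ at fixed $\mu$ also couples to the density and emits single phonons. This is a correction to scaling, but for a Gaussian spot it adds a term $\propto\omega^2e^{-\omega^2R^2/c^2}$, whose peak at $\omega=c/R$ could be mistaken for the MG mode. It cancels at leading order if the local potential is modulated with the same profile, with $\delta\mu=(\partial\mu/\partial J)_n\,\delta J$ for a hopping drive.

We close with the limits of these results. Within assumptions (A)--(C), the maximum of $A/\omega^3$ is unconditional, whereas a peak in $A$ itself follows only once the input to Eq.~(\ref{eq:height}) or Eq.~(\ref{eq:moments}) is supplied. We have not located a pole of the response function. The derivation relies on Lorentz invariance, so it covers neither finite temperature nor the outer parts of a trapped cloud, and the requirements of small detuning and low temperature in Ref.~\onlinecite{liu} remain. Under those conditions, however, an overdamped response is excluded.

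\end{document}
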